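\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{re}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\SP}{\operatorname{sp}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\fp}{\mathbin{\square}}

\begin{document}
\begin{center}
{\large\bf EXTREMAL SCHUBERT MATROIDS AND DIRECT SUMS OF EXTREMAL MATROIDS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 4mm

\noindent\textsc{Abstract.}
We determine exactly which Schubert matroids give vertices of the polytope of all matroids of Ferroni and Fink. The criterion contains the theorem of Chen, Li and Yao that Catalan matroids are not vertices. Up to loops and coloops, the $(a,b)$-Catalan matroids turn out to be the only Schubert matroids in the span of the direct sums of uniform matroids. We then disprove the conjecture of Ferroni and Fink that a direct sum of two extremal matroids is extremal, and we prove it when one summand is strictly uniformly dense.

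\section{Introduction}

Schubert matroids, also called nested matroids, are the matroids whose cyclic flats form a chain. They include the Catalan matroids of Ardila \cite{Ard} and of Bonin, de Mier and Noy \cite{BMN}. For positive integers $a_i,b_i$, let $S(a_1,b_1;\ldots;a_m,b_m)$ be the matroid with cyclic flats $\emptyset=F_0\subset\cdots\subset F_m=E$, where the $i$-th \emph{step} adds $a_i$ to the nullity and $b_i$ to the rank. Up to loops and coloops, every Schubert matroid has this form. When all steps equal $(a,b)$, we get the $(a,b)$-Catalan matroid $C_m^{a,b}$.

Let $\mathcal P(M)$ be the base polytope of a matroid $M$ of rank $k$ on $n$ elements. By Derksen and Fink \cite{DF}, its indicator function is a unique integer combination of indicator functions of Schubert matroid polytopes. Adding up the coefficients of isomorphic Schubert matroids gives a vector $p_{[M]}$. Ferroni and Fink \cite{FF} introduced the convex hull $\Omega_{k,n}$ of these vectors. The linear functions of $p_{[M]}$ are the real valuative invariants.

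\begin{defi}[\cite{FF}]\label{def}
A matroid $M$ is \emph{extremal} if $p_{[M]}$ is a vertex of $\Omega_{k,n}$.
\end{defi}

Chen, Li and Yao \cite{CLY} proved that $C_m^{a,b}$ is not extremal for $m\ge2$, by writing its point as a convex combination of points of direct sums of uniform matroids. They remark that their method needs a cyclic symmetry which other Schubert matroids lack. Their application to Ehrhart positivity has since been extended to lattice path matroids \cite{FMP} and polypositroids \cite{LS}. On extremality, the closest work is that of Bonin \cite{Bon2}. He gives inequalities that suffice for a Schubert matroid to be extremal, and shows that simultaneous violations of them prevent it. We give a necessary and sufficient condition.

\begin{theo}\label{main}
The matroid $S(a_1,b_1;\ldots;a_m,b_m)$ is non-extremal if and only if there are indices $1\le j<l\le m$ with
\begin{equation}\label{crit}
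b_j\ge b_{j+1}+\cdots+b_l\qquad\text{and}\qquad a_l\ge a_j+\cdots+a_{l-1}.
\end{equation}
\end{theo}

Loops and coloops do not affect extremality, so this covers all Schubert matroids. We also find how far the decomposition of \cite{CLY} extends. For $\sigma\in\mathfrak S_m$, let $S_\sigma$ be the Schubert matroid whose $i$-th step is $(a_{\sigma(i)},b_{\sigma(i)})$. Let $U_\sigma$ be the direct sum, over the cycles $c$ of $\sigma$, of the uniform matroids of nullity $\sum_{i\in c}a_i$ and rank $\sum_{i\in c}b_i$.

\begin{theo}\label{span}
We have $\sum_\sigma p_{[S_\sigma]}=\sum_\sigma p_{[U_\sigma]}$. The point of $S(a_1,b_1;\ldots;a_m,b_m)$ itself lies in the linear span of the points of direct sums of uniform matroids if and only if all its steps are equal.
\end{theo}

The matroids $U_\sigma$ are extremal by a theorem of Bonin \cite{Bon1}. This is a case of a general conjecture. Ferroni and Fink \cite{FF} proved that the summands of an extremal direct sum are extremal, and conjectured the converse. Bonin \cite{Bon1} also confirmed this within several other families, such as complete graphs and projective geometries of a fixed order. We show that the conjecture is false.

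\begin{theo}\label{counter}
There are connected extremal matroids $M$ and $N$ such that $M\oplus N$ is not extremal.
\end{theo}

The conjecture does hold under a mild hypothesis on one summand. Call a matroid of rank $k$ on $n\ge2$ elements \emph{stable}, or strictly uniformly dense, if $\rk A>k|A|/n$ for every nonempty proper subset $A$.

\begin{theo}\label{stable}
If $M$ and $N$ are extremal and $N$ is stable, then $M\oplus N$ is extremal.
\end{theo}

All proofs use chains of cyclic flats as coordinates. For Theorem \ref{main}, we condition a convex combination on one cyclic flat and apply induction. For Theorem \ref{counter}, we construct connected matroids whose points differ by linear combinations of direct sums. These differences satisfy a quadratic identity, which becomes a convex relation among direct sums.

\section{Preliminaries}

We call a matroid \emph{reduced} if it has no loops and no coloops. A cyclic flat is \emph{proper} if it is neither empty nor the ground set. The cyclic flats $F$ determine the rank function by
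\begin{equation}\label{rank}
\rk A=\min_F\big(\rk F+|A\setminus F|\big).
\end{equation}
By the theorem of Sims and of Bonin and de Mier \cite{BM}, a family of subsets of $E$ containing $\emptyset$ and $E$, with integer ranks and $\rk\emptyset=0$, is the family of cyclic flats of a matroid exactly when the following hold. It is a lattice under inclusion; $0<\rk G-\rk F<|G\setminus F|$ whenever $F\subsetneq G$; and for all $F,G$,
\[
\rk F+\rk G\ge \rk(F\vee G)+\rk(F\wedge G)+|(F\cap G)\setminus(F\wedge G)|.
\]

The \emph{free product} $M\fp N$ of Crapo and Schmitt \cite{CS} is the matroid in which $A\cup B$, for $A\subseteq E(M)$ and $B\subseteq E(N)$, has rank $\min(\rk_MA+|B|,\ \rk M+\rk_NB)$. If $M$ and $N$ are reduced, its cyclic flats are those of $M$ and the sets $E(M)\cup F$ with $F$ a cyclic flat of $N$.

A \emph{valuation} is a real function on the matroids of a given rank on $E$ that respects all linear relations among the indicator functions of their polytopes. We use two known facts.

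\begin{itemize}
\item[(V1)] For a chain $A_1\subseteq\cdots\subseteq A_m$ and integers $r_i$, the indicator of the condition ``$\rk A_i=r_i$ for all $i$'' is a valuation. These functions span all valuations \cite[Proposition 5.3, Corollary 5.6]{DF}.
\item[(V2)] Let $a_C(M)$ be the coefficient, in the Schubert expansion of $M$, of the Schubert matroid with ranked chain of cyclic flats $C$. Consider the poset of ranked chains of cyclic flats of $M$ containing the least and greatest ones, with a top $\hat1$ adjoined. Then $a_C(M)=-\mu(C,\hat1)$ if $C$ is in this poset, and $a_C(M)=0$ otherwise \cite{Ham}, \cite[Section 2]{FF}.
\end{itemize}

\begin{lem}\label{ops}
Let $\Phi$ be a parallel or series extension at a given element, or the free product with a fixed matroid on either side. If $f$ is a valuation, then so is $f\circ\Phi$.
\end{lem}

\begin{proof}
In each case there is an inclusion-preserving map $A\mapsto A'$ such that the rank of $A$ in $\Phi(M)$ depends only on $A$ and $\rk_MA'$. Apply (V1).
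\end{proof}

We allow each element $e$ to carry a \emph{color} $\chi(e)$, and isomorphisms must then preserve colors. Ordinary matroids have one color. An \emph{invariant} will mean a valuation that is constant on isomorphism classes. The \emph{type} of a subset records its rank and its number of elements of each color. By (V1), the number of chains of subsets with given types is an invariant.

Following the flag enumerators of Ehrenborg \cite{Ehr}, define the power series
\[
K(M)=\sum_{\emptyset=F_0\subseteq F_1\subseteq\cdots}\ \prod_{i\ge1}\Big(q_i^{\rk F_i-\rk F_{i-1}}\prod_{e\in F_i\setminus F_{i-1}}x_{i,\chi(e)}\Big),
\]
where the $F_i$ are cyclic flats and are eventually equal to $E$. For reduced $M$, its coefficients count the chains of cyclic flats with given types. Clearly $K(M\oplus N)=K(M)K(N)$.

\begin{lem}\label{coord}
The coefficients of $K$ are invariants. On reduced matroids, every invariant is a linear combination of them.
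\end{lem}

\begin{proof}
The functions $a_C$ are valuations and span all valuations. On reduced matroids, only the chains $C$ from $\emptyset$ to $E$ matter. For such $C$, the M\"obius recursion in (V2) shows that $\sum_{C'\supseteq C}a_{C'}(M)$ is $1$ if $C$ is a ranked chain of cyclic flats of $M$, and $0$ otherwise. This change of coordinates is unitriangular. Now sum over the color-preserving permutations.
\end{proof}

We describe convex combinations as random matroids, of fixed rank on a fixed colored set. A statement about a random matroid is meant for each of its values of positive probability. Write $X\sim X'$ if $\EE f(X)=\EE f(X')$ for all invariants $f$. A colored matroid $M$ is \emph{extremal} if, whenever $X\sim M$, each value $M'$ of $X$ satisfies $M'\sim M$. For one color this is Definition \ref{def}. If $X\sim M$, then:

\begin{itemize}
\item[(P1)] A nonnegative invariant that vanishes on $M$ vanishes on $X$. In particular, every type of subset occurring in $X$ occurs in $M$.
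\item[(P2)] If an invariant $f$ always satisfies $f(X)\le f(M)$, or always satisfies $f(X)\ge f(M)$, then $f(X)=f(M)$.
\end{itemize}

These restate the successive optimization used in \cite{FF,Bon1}. For instance, $X$ has at most as many loops as $M$ by (P1), hence equally many by (P2), and likewise for coloops. Since (V2) commutes with adding loops and coloops, they do not affect the extremality of ordinary matroids.

We need two constructions. The inequality in the first is the one that defines elementary split matroids \cite{BKSYY}.

\begin{lem}\label{glue}
Let $M_1,\ldots,M_s$ be reduced matroids of rank $k$ on $E$. Suppose that
\[
|F\cap G|\le\rk F+\rk G-k
\]
whenever $F$ and $G$ are proper cyclic flats of different $M_i$. Then the cyclic flats of all the $M_i$, with their ranks, are the cyclic flats of a matroid $M$, the \emph{gluing} of the $M_i$. If $U$ is uniform of rank $k$ on $E$, then every valuation satisfies
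\[
f(M)=f(U)+\sum_i\big(f(M_i)-f(U)\big).
\]
\end{lem}

\begin{proof}
Such $F$ and $G$ are incomparable, because $|F\cap G|<\min(\rk F,\rk G)$. So the union of the lattices is a lattice in which $F\wedge G=\emptyset$ and $F\vee G=E$, and the axioms hold. Every chain containing a proper cyclic flat comes from exactly one $M_i$. The formula follows from Lemma \ref{coord}, applied with all colors distinct.
\end{proof}

Next, let $Q$ be a poset whose elements are disjoint sets $B$, called \emph{blocks}, with integers $0<\rho(B)<|B|$. By the axioms, the unions of order ideals, with additive ranks, are the cyclic flats of a \emph{poset matroid} $M(Q)$. Putting $w_i(B)=q_i^{\rho(B)}\prod_{e\in B}x_{i,\chi(e)}$, we have
\begin{equation}\label{poset}
K(M(Q))=\sum_{\tau}\prod_{B\in Q}w_{\tau(B)}(B),
\end{equation}
summed over the weakly order-preserving maps $\tau:Q\to\mathbb Z_{>0}$.

\section{The Extremal Position of Schubert Matroids}

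In this section there is one color, and $S=S(a_1,b_1;\ldots;a_m,b_m)$ has rank $k$ and $n$ elements. Theorem \ref{main} is the combination of the next two propositions. The first is the easier one. It extends the example $S(1,1;1,1)$ of \cite{FF} and overlaps with the non-extremality result of \cite{Bon2}.

\begin{prop}
If \eqref{crit} holds for some $j<l$, then $S$ is not extremal.
\end{prop}

\begin{proof}
First let $(j,l)=(1,m)$. Then \eqref{crit} says that each proper cyclic flat has rank at least $k/2$ and nullity at most $(n-k)/2$. Take two copies of $S$ on $[n]$, whose cyclic flats are initial and final segments respectively. For proper cyclic flats $F$ and $G$ of the two copies,
\[
|F\cap G|=\max(0,|F|+|G|-n)\le\rk F+\rk G-k.
\]
Their gluing $D$ satisfies $2p_{[S]}=p_{[U]}+p_{[D]}$, where $U$ is uniform.

In general, write $S=S_1\fp S_2\fp S_3$, where $S_2$ consists of steps $j,\ldots,l$, and construct $U$ and $D$ from $S_2$. By Lemma \ref{ops},
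\[
2p_{[S]}=p_{[S_1\fp U\fp S_3]}+p_{[S_1\fp D\fp S_3]}.
\]
The Schubert matroid $S_1\fp U\fp S_3$ has fewer steps than $S$, so its point is different.
\end{proof}

\begin{prop}
If \eqref{crit} fails for all $j<l$, then every random matroid $X\sim S$ is isomorphic to $S$.
\end{prop}

\begin{proof}
We use induction on $m$. By (P1), $X$ is reduced and each of its cyclic flats has the type of some $F_i$. Call $i$ the \emph{level} of that flat. If $m=1$, then $X$ is uniform, so let $m\ge2$.

Fix $0<i<m$. Give each pair $(M,F)$, with $F$ a cyclic flat of $M$ of level $i$, the weight $\Pr(X=M)$. The weights add up to $1$, because $S$ has one such flat. Thus $M|F$ and $M/F$ become random reduced matroids, after relabeling. Their chains of cyclic flats correspond to the chains of $M$ that end at $F$ and that start at $F$, respectively. Lemma \ref{coord} therefore gives $M|F\sim S|F_i$ and $M/F\sim S/F_i$. Both minors of $S$ satisfy the hypothesis, so by induction
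\[
M|F\cong S|F_i,\qquad M/F\cong S/F_i
\]
for every value $M$ of $X$ and every cyclic flat $F$ of level $i$.

Hence the cyclic flats comparable with a given proper cyclic flat of $X$ form a chain with one member of each level. So the proper cyclic flats of $X$ fall into $c(X)$ mutually incomparable chains, each having all levels $1,\ldots,m-1$.

Suppose that $c(X)\ge2$. Two flats of level $1$ have join $E$, so $k\le2b_1$. Two flats of level $m-1$ have meet $\emptyset$, so their intersection is independent. Supermodularity of nullity then gives $2(a_1+\cdots+a_{m-1})\le n-k$. These two inequalities are \eqref{crit} for $(j,l)=(1,m)$, a contradiction. Thus $c(X)\le1$. Since $c(X)$ counts the cyclic flats of level $1$, (P2) gives $c(X)=1$, and $X\cong S$.
\end{proof}

\begin{exam}\rm
Adjacent steps do not suffice in Theorem \ref{main}: the matroid $S(2,3;1,1;3,2)$ satisfies \eqref{crit} only for $(j,l)=(1,3)$. In the family $S(a,b;c,d;a,b;c,d)$, which \cite{CLY} singles out as beyond its method, both outcomes occur. The matroid $S(1,1;2,2;1,1;2,2)$ is extremal, and $S(1,2;2,1;1,2;2,1)$ is not.
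\end{exam}

\begin{proof}[Proof of Theorem \ref{span}]
Let $B_t$ be a block of rank $b_t$ and size $a_t+b_t$. Give a map $\tau:[m]\to\mathbb Z_{>0}$ the weight $\prod_tw_{\tau(t)}(B_t)$. By \eqref{poset}, $K(S_\sigma)$ enumerates the maps with $\tau\sigma$ weakly increasing, and $K(U_\sigma)$ enumerates those with $\tau\sigma=\tau$. For fixed $\tau$, each condition holds for $\prod_i|\tau^{-1}(i)|!$ permutations. This proves the identity. (The count is the one behind Hoffman's symmetric sum formula \cite{Hof1}.) For equal steps it is the formula of \cite{CLY}.

Conversely, let $p_{[S]}$ lie in the stated span. By (V2), we may discard the direct sums that are not reduced. Then $K(S)$ is symmetric under permutations of the index $i$. Its only monomial using exactly the indices $1,\ldots,m$ is $\prod_tw_t(B_t)$, so all steps are equal.
\end{proof}

\section{Direct Sums of Extremal Matroids}

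\subsection{The Removal of Colors}

It is enough to find a colored counterexample. Consider colored sets with fewer than $L$ elements and colors in $[d]$, and put $n_c=L^d+L^{c-1}$. For a loopless colored matroid $M$, let $\widehat M$ be the ordinary matroid obtained by replacing each element of color $c$ with $n_c$ parallel elements. This operation commutes with direct sums and preserves connectivity.

\begin{lem}\label{colors}
A loopless colored matroid $M$ with fewer than $L$ elements is extremal if and only if $\widehat M$ is extremal.
\end{lem}

\begin{proof}
Let $u,v\in\mathbb Z_{\ge0}^d$ satisfy $\sum v_c<L$ and $\sum u_cn_c=\sum v_cn_c$. The right side is less than $(1+\sum v_c)L^d$, so $\sum u_c<L$. Comparing digits in base $L$ gives $u=v$. Thus the size of a replaced set determines its colors.

Let $X,X'$ be random loopless matroids on $E=E(M)$. We claim that $X\sim X'$ if and only if $\widehat X\sim\widehat{X'}$. One direction follows from Lemma \ref{ops}. For the other, the cyclic flats of $\widehat X$ correspond to all the flats of $X$. So $X$ and $X'$ have the same expected numbers of chains of flats with given types. For sets $A_1\subseteq\cdots\subseteq A_m$ and flats $\emptyset=F_0\subseteq F_1\subseteq\cdots\subseteq F_m$, the indicator of ``$\cl A_i=F_i$ for all $i$'' equals
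\[
\prod_{i}\ \sum_{F_{i-1}\cup A_i\subseteq G\subseteq F_i}\mu(G,F_i),
\]
where $G$ runs over flats. Expand each $\mu$ as an alternating count of chains. This writes each function in (V1) as a fixed linear combination of indicators of ranked chains of flats. Summing over color-preserving permutations proves the claim.

It remains to show that every $Z\sim\widehat M$ is isomorphic to some $\widehat X$. By (P1), $Z$ is reduced. By (P2), applied to the total size of the cyclic flats of rank $1$, these flats cover $Z$. By (P1), each has the size of a parallel class of $\widehat M$, so it can be cut into parts of sizes $n_c$. Hence $Z$ comes from a loopless colored matroid. By the first paragraph, this matroid has as many elements of each color as $E$.
\end{proof}

\subsection{The Series and Parallel Pairs}

For a colored matroid $Y$, let
\[
W(Y)=\sum_{A}q^{\rk A}\prod_{e\in A}v_{\chi(e)}
\]
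enumerate its subsets by type. Let $\mathcal U=\{12,34,13,24\}$, a set of pairs of colors. Suppose that $E$ contains eight elements $\mathsf p_u,\mathsf s_u$ ($u\in\mathcal U$), each with a color of its own.

For $Y$ on $E$, form $\SP(Y)$ by replacing each $\mathsf p_u$ with a parallel pair $\mathsf P_u$ and each $\mathsf s_u$ with a series pair $\mathsf S_u$. In both pairs, the two elements receive the two colors in $u$. Explicitly,
\begin{equation}\label{sp}
\rk_{\SP(Y)}A=\rk_YA'+\#\{u:A\cap\mathsf S_u\ne\emptyset\}.
\end{equation}
Here $A'$ contains $\mathsf p_u$ when $A$ meets $\mathsf P_u$, contains $\mathsf s_u$ when $A\supseteq\mathsf S_u$, and agrees with $A$ elsewhere.

\begin{lem}\label{pairs}
Suppose that all circuits and cocircuits of $Y_0$ have more than $8$ elements. If $X\sim\SP(Y_0)$, then $X\cong\SP(Y)$ for a random matroid $Y$ on $E$ with $\EE W(Y)=W(Y_0)$.
\end{lem}

\begin{proof}
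In $\SP(Y_0)$, the nullity of a set of at most $8$ elements is the number of pairs $\mathsf P_u$ inside it. By (P1), $X$ is reduced and has at most one parallel pair with colors $u$, since the union of two would have nullity at least $2$. By (P2), it has exactly one, which we again call $\mathsf P_u$. These pairs are disjoint, as no set of three elements has nullity $2$. Dually, $X$ has a unique series pair $\mathsf S_u$ with colors $u$, and these pairs are disjoint from one another.

Fix an order on $\mathcal U$, and let $I=\{u_1<\cdots<u_t\}\subseteq\mathcal U$. An \emph{$I$-chain} is a chain $\emptyset=A_0\subset\cdots\subset A_t$ in which $\rk A_i=i$ and $A_i\setminus A_{i-1}$ is a pair with colors $u_i$. There is exactly one in $\SP(Y_0)$. In $X$, the set $\mathsf P_{u_1}\cup\cdots\cup\mathsf P_{u_i}$ has rank at most $i$, hence exactly $i$ by (P1). So these sets form an $I$-chain, and by (P2) it is the only one. The same holds for the dual matroid and the pairs $\mathsf S_u$.

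Write $\mathsf P_I=\bigcup_{u\in I}\mathsf P_u$ and $\mathsf S_J=\bigcup_{u\in J}\mathsf S_u$. Let $W_{I,J}(X)$ be the part of $W(X)$ coming from the sets $A$ that contain $\mathsf P_I$ and avoid $\mathsf S_J$. It counts the chains made of an $I$-chain, then $A$, then the complements of a $J$-chain of the dual. Such counts are invariants, so
\begin{equation}\label{WIJ}
\EE W_{I,J}(X)=W_{I,J}(\SP(Y_0)).
\end{equation}
For $I=J=\mathcal U$, the number of such sets with $|A|=8$ is at most $1$ and has mean $1$. Thus $\mathsf P_{\mathcal U}\cap\mathsf S_{\mathcal U}=\emptyset$. Deleting one element of each $\mathsf P_u$ and contracting one element of each $\mathsf S_u$ now gives $Y$ with $X\cong\SP(Y)$.

Regard $W(Y)$ as a multilinear polynomial in the variables of the eight elements $\mathsf p_u,\mathsf s_u$. By \eqref{sp}, the vector $(W_{I,J}(X))$ is obtained from its $2^8$ coefficients by the Kronecker product, over $u=\alpha\beta\in\mathcal U$, of the matrices
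\[
\begin{pmatrix}1&v_\alpha+v_\beta+v_\alpha v_\beta\\0&v_\alpha v_\beta\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}1+qv_\alpha+qv_\beta&qv_\alpha v_\beta\\1&0\end{pmatrix}.
\]
The rows of the first correspond to $u\notin I$ and $u\in I$, and its columns to $\mathsf p_u\notin A'$ and $\mathsf p_u\in A'$. The second is read in the same way with $J$ and $\mathsf s_u$. Both are invertible over the field of rational functions, so \eqref{WIJ} gives $\EE W(Y)=W(Y_0)$.
\end{proof}

\subsection{The Marker Flats}

The next lemma adds flats to a given list of matroids so that $W$ excludes everything outside the list. The added flats change every invariant by a constant.

\begin{lem}\label{markers}
Let $(N_\omega)_{\omega\in\Sigma}$ be finitely many reduced colored matroids of rank $R\ge1$ on $V$, which have the same valuative invariants when colors are ignored. There are matroids $Y_\omega$ on a set $E\supset V$, whose new elements have new colors, and nonempty reduced uniform matroids $U',U''$ partitioning $E\setminus V$, such that:
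\begin{itemize}
\item[(i)] for every invariant $f$, the difference $f(Y_\omega)-f(U'\fp N_\omega\fp U'')$ does not depend on $\omega$;
\item[(ii)] $Y_\omega$ is connected, and its circuits and cocircuits have more than $8$ elements;
\item[(iii)] if $\EE W(Y)=W(Y_{\omega_0})$ for some $\omega_0$, then each value of $Y$ is isomorphic to some $Y_\omega$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Construction.} Take disjoint sets $D_\omega$ of $R$ elements each, all of one new color. Let $D$ be their union and let $V'=V\cup D$. For $I\subseteq V'$, put
\[
g(I)=\min_\omega\big(\rk_{N_\omega}(I\cap V)+|I\cap(D\setminus D_\omega)|\big).
\]
Then $0\le g(I)\le|I|$, and
\begin{equation}\label{g}
g(I)=0\ \Longrightarrow\ I\subseteq D_\omega\text{ for some }\omega,\qquad g(D_\omega\cup A)=\rk_{N_\omega}A\quad(A\subseteq V).
\end{equation}

Let $h=2|V'|\ge6$ and $\mathcal I=2^{V'}\cup\{*\}$, so that $|\mathcal I|\ge9$. For each unordered pair of distinct $\alpha,\beta\in\mathcal I$, take a separate set $\Lambda_{\alpha\beta}$ of new elements, each with a color of its own, where
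\[
|\Lambda_{IJ}|=h-|I\cap J|,\qquad|\Lambda_{*I}|=h+g(I)-|I|\qquad(I,J\subseteq V').
\]
Let $E$ consist of $V'$ and all these elements, and put $\Lambda_\alpha=\bigcup_\beta\Lambda_{\alpha\beta}$. The sizes above lie between $h/2$ and $h$. Hence, for $\alpha\ne\beta$,
\begin{equation}\label{far}
\Lambda_\alpha\cap\Lambda_\beta=\Lambda_{\alpha\beta},\qquad|\Lambda_\alpha\setminus\Lambda_\beta|>3h.
\end{equation}

We glue matroids of rank $3h$ on $E$. For each $I\subseteq V'$, take the Schubert matroid whose only proper cyclic flat is $\Lambda_I\cup I$, of rank $2h$. Take also $U'_\omega\fp N_\omega\fp U''_\omega$, where $U'_\omega$ is uniform of rank $2h$ on $\Lambda_*\cup D_\omega$, and $U''_\omega$ is uniform of rank $h-R$ on the remaining elements. Its proper cyclic flats are the sets $\Lambda_*\cup D_\omega\cup F$, of rank $2h+\rk F$, with $F$ a cyclic flat of $N_\omega$. For $I\ne J$ we have
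\begin{align*}
|(\Lambda_I\cup I)\cap(\Lambda_J\cup J)|&=h,\\
|(\Lambda_I\cup I)\cap(\Lambda_*\cup D_\omega\cup F)|&=h+g(I)-|I\setminus(D_\omega\cup F)|\le h+\rk F.
\end{align*}
So Lemma \ref{glue} applies, and we let $Y_\omega$ be the gluing.

\emph{Proof of (i) and (ii).} The isomorphism classes of $U'_\omega$ and $U''_\omega$ do not depend on $\omega$, so Lemma \ref{glue} gives (i). Every proper cyclic flat has rank at least $2h$. Thus no two of them have ranks adding up to $3h$, and $Y_\omega$ is connected. By \eqref{rank} and \eqref{far}, $Y_\omega$ has the following property, which completes (ii).
\begin{itemize}
\item[($\dagger$)] Sets of at most $2h$ elements are independent and coindependent, each $\Lambda_\alpha$ has rank $2h$, and $\Lambda_\alpha\cup\Lambda_\beta$ has rank $3h$ for $\alpha\ne\beta$.
\end{itemize}

\emph{Proof of (iii).} We may use (P1) and (P2) for linear functions of $W$. In particular, $Y$ satisfies ($\dagger$). Let $L_\alpha=\cl_Y(\Lambda_\alpha)\cap V'$. In $Y_{\omega_0}$, the corresponding set is $I$ for $\alpha=I$, and $D_{\omega_0}$ for $\alpha=*$. By (P1), applied to the type of $\Lambda_\alpha\cup L_\alpha$, the set $L_\alpha$ has at most as many elements of each color as this corresponding set. These numbers are coefficients of $W(Y)$, since they count sets $\Lambda_\alpha\cup\{e\}$ of rank $2h$. So they are equal by (P2).

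Apply submodularity to $\Lambda_I\cup L_I$ and $\Lambda_J\cup L_J$, for $I\ne J$. Their union spans and their intersection is independent, so
\[
|L_I\cap L_J|\le|I\cap J|.
\]
Taking singletons, we get $L_{\{e\}}=\{\sigma(e)\}$ for a color-preserving permutation $\sigma$ of $V'$. For $e\notin I$ we get $\sigma(e)\notin L_I$, and hence $L_I=\sigma(I)$. After relabeling, $L_I=I$ for all $I$.

Submodularity for $\Lambda_*\cup I$ and $\Lambda_I\cup I$ now gives
\[
\rk_Y(\Lambda_*\cup I)\ge 3h+(h+g(I))-2h=2h+g(I).
\]
With $I=L_*$, we find $g(L_*)=0$. Since $|L_*|=R$, \eqref{g} gives $L_*=D_\omega$ for some $\omega$. Therefore
\[
\rk_Y(\Lambda_*\cup A)=\rk_Y(\Lambda_*\cup D_\omega\cup A)\ge2h+\rk_{N_\omega}A\qquad(A\subseteq V).
\]
Sum over $A$. The left side becomes a linear function of $W(Y)$. The right side becomes independent of $\omega$ by hypothesis, and it equals the value of that function on $Y_{\omega_0}$. By (P2), equality holds for every $A$.

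Thus each cyclic flat of $Y_\omega$ has the same rank in $Y$, and \eqref{rank} gives $\rk_YA\le\rk_{Y_\omega}A$ for all $A\subseteq E$. The sum $\sum_A\rk_{Y_\omega}A$ does not depend on $\omega$, by (i), Lemma \ref{ops} and the hypothesis. One more application of (P2) gives $Y=Y_\omega$.
\end{proof}

\subsection{The Counterexample}

Let $V$ consist of:
\begin{itemize}
\item the eight elements $\mathsf p_u,\mathsf s_u$ and three elements $\mathsf e_0,\mathsf e_1,\mathsf e_2$, each with a color of its own;
\item four elements $\mathsf c_1,\ldots,\mathsf c_4$ of colors $1,\ldots,4$;
\item disjoint sets $A_1,\ldots,A_s$ of $22$ elements each, all of one further color.
\end{itemize}
The number $s$ is chosen later. For $u=\alpha\beta$, put $\mathsf C_u=\{\mathsf c_\alpha,\mathsf c_\beta\}$.

A \emph{pattern} $\pi$ first selects one of the matchings $\{12,34\}$ and $\{13,24\}$. It then declares each $\mathsf p_u$ and each $\mathsf s_u$ ($u\in\mathcal U$) low or high, and declares each of the two pairs $\mathsf C_u$ of the matching low, middle or high.

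For a pattern $\pi$, an index $j\in\{0,1,2\}$ and $z\in[s]$, define a poset matroid $G(\pi,j,z)$ on $V$. Its least block $B^-$ consists of $A_z$, $\mathsf e_j$ and everything low. The middle pairs are incomparable blocks of rank $1$. All other elements form the greatest block $B^+$. The ranks are
\[
\rho(B^-)=22+\#\{\text{low }\mathsf p_u\}+\#\{\text{low }\mathsf C_u\},\qquad
\rho(B^+)=1+\#\{\text{high }\mathsf p_u\}+\#\{\text{high }\mathsf C_u\}.
\]
The total rank is $29$. Proper cyclic flats have rank at least $22$, and those with different $z$ share at most $15=22+22-29$ elements. So any choice of one such matroid for each $z$ can be glued.

Let $U$ be uniform of rank $29$ on $V$. Given nonempty reduced uniform matroids $U',U''$ with new colors, put
\[
\Psi(N)=K\big(\SP(U'\fp N\fp U'')\big).
\]
Its coefficients are invariants of $N$ by Lemma \ref{ops}. For $u=\alpha\beta$, let $u[i,l]$ be the sum of $q_nx_{n,\alpha}x_{n,\beta}$ over the integers $n\in[i,l]$, and use the same notation for open and half-open intervals. Put $\bar u=u[1,\infty)$ and
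\[
\xi_1=\overline{12}\cdot\overline{34},\qquad\xi_2=\overline{13}\cdot\overline{24}.
\]

\begin{lem}\label{factor}
There are integers $\epsilon_1(\pi),\epsilon_2(\pi)$, independent of $s,U',U''$, and series $y_0,y_1,y_2$, such that
\[
\sum_\pi\epsilon_t(\pi)\big(\Psi(G(\pi,j,z))-\Psi(U)\big)=\xi_t\,y_j
\]
for all $t,j,z$. The four series $g_{tj}=\xi_t(y_j-y_0)$, with $t,j\in\{1,2\}$, are linearly independent.
\end{lem}

\begin{proof}
The matroid $\SP(U'\fp G(\pi,j,z)\fp U'')$ is again a poset matroid, obtained as follows. Add $U'$ and $U''$ as new least and greatest blocks. Remove each $\mathsf p_u$ from its block $B$, lower $\rho(B)$ by one, and add a block $\mathsf P_u$ of rank $1$ whose only covering relation is $\mathsf P_u<B$. Remove each $\mathsf s_u$ from its block $B$, and add a block $\mathsf S_u$ of rank $1$ whose only covering relation is $B<\mathsf S_u$. Indeed, \eqref{rank} for this poset gives \eqref{sp}.

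In \eqref{poset}, put $i=\tau(B^-)$ and $l=\tau(B^+)$. The terms with $i=l$ add up to $\Psi(U)$. For fixed $i<l$, the terms add up to a series $\theta_j(i,l)$ times ten factors, which are read from this table:
\[
\begin{array}{c|ccc}
&\text{low}&\text{middle}&\text{high}\\\hline
\mathsf p_u&u[1,i]&&u[1,l]\\
\mathsf C_u&u[i,i]&u[i,l]&u[l,l]\\
\mathsf s_u&u[i,\infty)&&u[l,\infty)
\end{array}
\]
Here $\theta_j(i,l)$ collects $q_i^{22}q_l$ and the contributions of $U'$, $U''$, $A_1,\ldots,A_s$ and $\mathsf e_0,\mathsf e_1,\mathsf e_2$. It is nonzero, has nonnegative coefficients, and does not depend on $\pi$ or $z$.

Since $\bar u=u[1,i]+u(i,l)+u[l,\infty)$, we have
\begin{equation}\label{key}
\begin{aligned}
\bar u\cdot u(i,l]\cdot u[i,l)={}&u[1,i]\cdot u(i,l]\cdot u[i,l)\\
&+u(i,l]\cdot u(i,l)\cdot u[i,l)\\
&+u(i,l]\cdot u[i,l)\cdot u[l,\infty).
\end{aligned}
\end{equation}
In each product on the right, the three factors are integer combinations of the entries in rows $\mathsf p_u$, $\mathsf C_u$ and $\mathsf s_u$, in this order. The coefficients do not depend on $i$ or $l$. Likewise, $u(i,l]\cdot u[i,l)$ is a product of such combinations from rows $\mathsf p_u$ and $\mathsf s_u$.

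Multiply \eqref{key} for the two $u$ in the $t$-th matching with $u(i,l]\cdot u[i,l)$ for the other two $u$. Expanding the result into patterns defines $\epsilon_t(\pi)$, and gives the formula with
\[
y_j=\sum_{i<l}\theta_j(i,l)\prod_{u\in\mathcal U}u(i,l]\cdot u[i,l)\ne0.
\]

In every monomial of $\xi_ty_j$, the color of $\mathsf e_j$ has a smaller index than the colors of the other two elements $\mathsf e_{j'}$. So a relation $\sum c_{tj}g_{tj}=0$ forces $(c_{1j}\xi_1+c_{2j}\xi_2)y_j=0$ for $j=1,2$. The power series ring is a domain, and $\xi_1,\xi_2$ are not proportional. Hence all $c_{tj}$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\Sigma=\{0,\pm\alpha,\pm\beta,\pm\gamma,\pm\delta\}$, where
\[
\alpha=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
\beta=\begin{pmatrix}2&0\\0&-2\end{pmatrix},\quad
\gamma=\begin{pmatrix}0&4\\0&0\end{pmatrix},\quad
\delta=\begin{pmatrix}0&0\\4&0\end{pmatrix}.
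\]
These four matrices are linearly independent, so $\pm\alpha$ are vertices of the convex hull of $\Sigma$.

For $\omega=(\omega_{tj})\in\Sigma$, put $\omega_{t0}=-\omega_{t1}-\omega_{t2}$ and
\[
m_\omega(\pi,j)=m+\omega_{1j}\epsilon_1(\pi)+\omega_{2j}\epsilon_2(\pi),
\]
where $m$ is an integer so large that all these numbers are positive. Then $\sum_jm_\omega(\pi,j)=3m$. Let $s$ be $3m$ times the number of patterns. Let $N_\omega$ be a gluing of matroids $G(\pi,j,z)$, one for each $z$, in which $(\pi,j)$ is used $m_\omega(\pi,j)$ times.

When colors are ignored, the isomorphism class of $G(\pi,j,z)$ depends only on $\pi$. So, by Lemma \ref{glue}, the $N_\omega$ satisfy the hypothesis of Lemma \ref{markers}. Take $Y_\omega,U',U''$ from that lemma, and put $X_\omega=\SP(Y_\omega)$. These matroids are connected. By Lemmas \ref{glue}, \ref{markers}(i) and \ref{factor}, there is a series $\kappa$ such that
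\begin{equation}\label{affine}
K(X_\omega)=\kappa+g_\omega\quad\text{for all }\omega\in\Sigma,\qquad\text{where } g_\omega=\sum_{t,j=1}^2\omega_{tj}g_{tj}.
\end{equation}

\emph{The matroids $X_{\pm\alpha}$ are extremal.} Let $X\sim X_\alpha$. By Lemmas \ref{pairs} and \ref{markers}(iii), we have $X\cong X_\omega$ for a random $\omega\in\Sigma$. By \eqref{affine} and the independence of the $g_{tj}$, we get $\EE\omega=\alpha$. Since $\alpha$ is a vertex, $\omega=\alpha$. The same argument applies to $-\alpha$.

\emph{Their direct sum is not extremal.} From $g_{11}g_{22}=g_{12}g_{21}$ we get $4g_\alpha^2=g_\beta^2+g_\gamma g_\delta$. Therefore
\begin{align*}
(\kappa+g_\alpha)(\kappa-g_\alpha)={}&\tfrac12\kappa^2+\tfrac14(\kappa+g_\beta)(\kappa-g_\beta)\\
&+\tfrac18(\kappa+g_\gamma)(\kappa-g_\delta)+\tfrac18(\kappa-g_\gamma)(\kappa+g_\delta).
\end{align*}
By Lemma \ref{coord}, $X_\alpha\oplus X_{-\alpha}$ is equivalent to the random matroid that takes the values
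\[
X_0\oplus X_0,\qquad X_\beta\oplus X_{-\beta},\qquad X_\gamma\oplus X_{-\delta},\qquad X_{-\gamma}\oplus X_\delta
\]
with probabilities $\frac12,\frac14,\frac18,\frac18$. The first value is not equivalent to $X_\alpha\oplus X_{-\alpha}$, because $g_\alpha^2\ne0$.

Finally, apply Lemma \ref{colors} with $L>2|E(X_\alpha)|$. The ordinary matroids $M=\widehat{X_\alpha}$ and $N=\widehat{X_{-\alpha}}$ are connected and extremal, and $M\oplus N$ is not extremal.
\end{proof}

\subsection{The Stable Case}

\begin{proof}[Proof of Theorem \ref{stable}]
We return to one color, and we may assume that $M$ is reduced. Let $N$ have rank $k$ and $n$ elements. Stability means that $o=(k/n,\ldots,k/n)$ is an interior point of the base polytope within the hyperplane $H=\{\sum x_i=k\}$. Call an invariant \emph{primitive} if it vanishes on disconnected matroids.

We first find a primitive $\phi$ with $\phi(X)\le1$ for all matroids $X$ of rank $k$ on $[n]$, with equality exactly when $X\sim N$. Fix a vector $v$ whose coordinates sum to zero but have no other vanishing nonempty subsum. For $z\in H$ and sufficiently small $\varepsilon>0$, let $\phi_z(X)$ be the proportion of $\sigma\in\mathfrak S_n$ with
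\[
(1-\varepsilon)z+\varepsilon(o+\varepsilon v)\in\mathcal P(\sigma X).
\]
No nonempty proper subsum of this point is an integer, so $\phi_z$ is primitive. For stable $X$, it equals the symmetrized indicator function of $\mathcal P(X)$ at $z$. Hence every invariant agrees with a primitive one on stable matroids.

Since $N$ is extremal, we thus get a primitive $\psi$ that is nonnegative on stable $X$ and vanishes there exactly when $X\sim N$. Moreover, $\phi_o(X)\le1$, with equality exactly for stable $X$, because $o$ is interior to the convex hull of the permutations of $o+\varepsilon^2v$. So $\phi=\phi_o-\eta\psi$ works for small $\eta>0$.

The span $\mathcal R$ of all the series $K(X)$ has as a basis the series $\sum_{i_1<\cdots<i_m}\prod_tq_{i_t}^{b_t}x_{i_t}^{a_t+b_t}$, which are unitriangularly related to the series of Schubert matroids. So $\mathcal R$ is a quasi-shuffle algebra. By Hoffman \cite{Hof2}, it is a polynomial ring on generators that are homogeneous in rank and size.

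Let $\ell:\mathcal R\to\mathbb R$ be an algebra homomorphism, and let $f$ be a primitive invariant in rank $k'$ and size $n'$. Adding $f$ to the values of $\ell$ on the generators of that degree gives a new homomorphism. It equals $\ell+f$ in that degree, and equals $\ell$ in all other degrees of size at most $n'$.

Start from the homomorphism with $K(X)\mapsto1$ for all reduced $X$, and add $-\phi$. Then, in sizes $n+1,n+2,\ldots$ in turn, add large multiples of the beta invariant, which is primitive and is positive on connected matroids \cite{Cra}. We obtain a homomorphism $\ell$ that vanishes on the matroids equivalent to $N$ and is positive on all other connected reduced matroids.

Now let $X\sim M\oplus N$ be random. By (P1), $X$ is reduced and $\ell(K(X))=0$. So $X\cong X'\oplus N'$ with $K(N')=K(N)$. Cancelling $K(N)$ gives $\EE K(X')=K(M)$. As $M$ is extremal, $K(X')=K(M)$, and hence $K(X)=K(M\oplus N)$.
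\end{proof}

\begin{re}\rm
A connected matroid on at least two elements with a transitive automorphism group is stable, since $o$ is the average of the vertices of its polytope. Uniform matroids, complete graphs, and projective and affine geometries are extremal \cite{FF,Bon1}. So Theorem \ref{stable} shows that all direct sums of these are extremal, even when families and orders are mixed.

The matroids in Theorem \ref{counter} are explicit but extremely large. We do not know the smallest counterexample, nor whether a direct sum of extremal Schubert matroids is always extremal.
\end{re}

\end{document}
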